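\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Smoothing for the Zakharov System]{Smoothing for the Zakharov System on the Torus without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the nonlinear smoothing theorems of Erdo\u{g}an and Tzirakis for the one dimensional periodic Zakharov system. We obtain the full range of regularities and smoothing indices, and the same growth rate in time, in both the resonant and the nonresonant case. The proof uses no normal form and involves no cubic terms. It rests on the fact that the part of a solution which lies far from the characteristic curve is smoother than the solution itself. As an application we recover the smooth global attractor of the forced and damped system.
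\end{abstract}

\maketitle

\section{Introduction}

Langmuir waves in a plasma are modeled by the system of Zakharov, \cite{Z}. On the torus $\T=\R/2\pi\Z$ it reads
\begin{equation}\label{zak}
\left\{
\begin{array}{l}
iu_t+\alpha u_{xx}=nu,\\
n_{tt}-n_{xx}=(|u|^2)_{xx},\\
(u,n,n_t)|_{t=0}\in H^{s_0}\times H^{s_1}\times H^{s_1-1},
\end{array}\right.
\end{equation}
where $u$ is complex, $n$ is real, and $\alpha>0$. Bourgain, \cite{B94}, solved the Cauchy problem in the energy space $(s_0,s_1)=(1,0)$ by his restricted norm method, \cite{B93}. Takaoka, \cite{Ta}, went down to $(0,-\frac12)$ when $\frac1\alpha\notin\N$, and to $(\frac12,0)$ in the resonant case $\frac1\alpha\in\N$. See \cite{GTV} for the problem on $\R^d$, \cite{Ki13} for higher dimensional tori, and \cite{Ki22} for unconditional uniqueness.

Erdo\u{g}an and Tzirakis, \cite{ET}, showed that Takaoka's solutions differ from the linear evolution by a function which is up to one derivative smoother than the data. From this they derived polynomial bounds for higher Sobolev norms, and a smooth global attractor for the dissipative system. Their proof, the only one we know of, differentiates by parts as in \cite{BIT}. This replaces the quadratic nonlinearities by four cubic terms. Most of the work goes into the associated double sums over frequencies, which are split into some twenty regions.

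In this paper we prove the same theorems by estimating only the original quadratic terms. We take the solution on a short interval and continue it by the linear flow. Up to two terms evaluated at the endpoints, the Duhamel integral then becomes an integral over the whole line against a smooth cutoff. In such an integral, a nonresonant interaction matters only if one of the two waves has large modulation, that is, lies far from its characteristic curve. The equations themselves show that this part of the solution has the extra regularity we need. Both steps follow from one elementary lemma and pointwise inequalities between weights. Throughout, the frequencies are divided into just two regions, according to whether or not the two Schr\"odinger frequencies are comparable.

Several ingredients come from earlier work. Reading modulation regularity off the equation and using it against a large resonance function is the principle behind the energy method of Molinet and Vento, \cite{MV}. Candy, Herr and Nakanishi, \cite{CHN}, used weighted $L^2$ norms of $(i\partial_t+\Delta)u$ in place of normal forms in the well-posedness theory of the Zakharov system on $\R^d$, $d\geq4$. Lemma~\ref{lem:tri} is a variant of the $L^4$ estimate of \cite{B93}, proved by the Cauchy--Schwarz method of \cite{KPV}. The endpoint and resonant terms in Lemma~\ref{lem:fixed} also occur in \cite{ET}, and we follow that paper in iterating the local estimate and in passing to the attractor. The new part is the pair of Propositions~\ref{prop:A} and~\ref{prop:B}, which replaces the normal form and the cubic estimates. The only result about \eqref{zak} used in the proof of smoothing is Takaoka's theorem, which provides the solutions.

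\subsection{Notation}
We set $\jb{x}=1+|x|$. Constants implied by $\les$ and $\sim$ may depend on $\alpha$ and on the exponents. A function on $\T$ is identified with its sequence of Fourier coefficients $h_k$, and $\|h\|_{H^s}=\|\jb k^sh_k\|_{\ell^2}$. A hat denotes the Fourier transform in time only. For $h=(h_k(t))$ and a weight $p(k,\sigma)$ we write
$$
\|h\|_{s,b}=\|\jb k^s\jb\sigma^b\,\widehat h_k(\sigma)\|_{\ell^2_kL^2_\sigma},\qquad
\|h\|_{(p)}=\|p(k,\sigma)\,\widehat h_k(\sigma)\|_{\ell^2_kL^2_\sigma}.
$$
For $0\leq b<\frac12$, multiplication by the indicator of an interval is bounded on $H^b(\R)$, uniformly in the interval, \cite{St}. It is therefore bounded for $\|\cdot\|_{s,b}$, and by density $\mathbf 1_{[0,T]}h$ depends continuously on $T$ in this norm.

\section{Statement of Results}

\subsection{Smoothing Estimates}
As in \cite{ET}, we take $n$ and $n_t$ to have mean zero. With $d=(-\partial_x^2)^{1/2}$ and $n_\pm=n\pm id^{-1}n_t$, the system becomes
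\begin{equation}\label{zak1}
iu_t+\alpha u_{xx}=\tfrac12(n_++n_-)u,\qquad (i\partial_t\mp d)n_\pm=\pm d(|u|^2).
\end{equation}
The profiles of a solution are
$$
v=e^{-i\alpha t\partial_x^2}u,\qquad m^\pm=e^{\pm itd}n_\pm.
$$
Thus $\|v\|_{s,b}$ and $\|m^\pm\|_{s,b}$ are the Bourgain norms of $u$ and $n_\pm$.

\begin{defin}
The pair $(s_0,s_1)$ is admissible if $s_1\leq s_0\leq s_1+1$ and
$$
s_1\geq-\tfrac12,\ \ 2s_0\geq s_1+\tfrac12\quad\text{when }\tfrac1\alpha\notin\N;\qquad
s_1\geq0,\ \ 2s_0\geq s_1+1\quad\text{when }\tfrac1\alpha\in\N.
$$
\end{defin}

We quote the local theory in the quantitative form in which it is applied in \cite[Section 3]{ET}. The number $12$ affects only the power of $R(t)$ in \eqref{growth}.

\begin{theorem}[Takaoka, \cite{Ta}]\label{thm:lwp}
Let $(s_0,s_1)$ be admissible, $\eps>0$ and $R\geq1$. There is $\delta\in(0,1]$, $\delta\sim R^{-12-\eps}$, with the following property. For data of norm at most $R$ in $H^{s_0}\times H^{s_1}\times H^{s_1}$, the system \eqref{zak1} has a solution on $[-\delta,\delta]$ which is continuous in this space and unique in the restricted norm class. Its profiles have extensions to $\R$ with
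$$
\|v\|_{s_0,\frac12}+\|m^\pm\|_{s_1,\frac12}\les R.
$$
\end{theorem}

As usual, at low regularity the products in \eqref{zak1} are the limits, in the sense of distributions, of products of partial Fourier sums. Given a solution on an interval $I\ni0$, let
$$
R(t)=1+\sup_{t'\text{ between $0$ and $t$}}\big(\|u(t')\|_{H^{s_0}}+\|n_+(t')\|_{H^{s_1}}+\|n_-(t')\|_{H^{s_1}}\big).
$$

\begin{theorem}\label{thm:main1}
Let $\frac1\alpha\notin\N$, let $(s_0,s_1)$ be admissible, and let
$$
a_0\leq\min(1,2s_0,1+2s_1),\qquad a_1\leq\min(1,2s_0,2s_0-s_1),
$$
with $a_0<1$ if $s_0=s_1+1$. Then
$$
u(t)-e^{i\alpha t\partial_x^2}u(0)\in C(I;H^{s_0+a_0}),\qquad n_\pm(t)-e^{\mp itd}n_\pm(0)\in C(I;H^{s_1+a_1}),
$$
and for every $\eps>0$ and $t\in I$,
\begin{equation}\label{growth}
\|u(t)-e^{i\alpha t\partial_x^2}u(0)\|_{H^{s_0+a_0}}+\|n_\pm(t)-e^{\mp itd}n_\pm(0)\|_{H^{s_1+a_1}}\les\jb t\,R(t)^{15+\eps}.
\end{equation}
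In particular, if $R(t)\leq C\jb t^\gamma$ on $\R$, then the left side is $O(\jb t^\beta)$ for every $\beta>1+15\gamma$.
\end{theorem}

\begin{theorem}\label{thm:main2}
Let $\frac1\alpha\in\N$ and let $(s_0,s_1)$ be admissible. The same conclusions hold for
$$
a_0\leq\min(1,s_1),\qquad a_1\leq\min(1,2s_0-s_1-1),
$$
again with $a_0<1$ if $s_0=s_1+1$.
\end{theorem}

These statements contain Theorems 2.3 and 2.4 of \cite{ET}. Our proof also covers the line $s_1=-\frac12$, which the cubic estimates of \cite{ET} leave out, and the endpoint $a_0=1+2s_1$ when $s_0=s_1+1<1$.

\subsection{The Global Attractor}
For $\nu>0$ and a time independent $f\in H^1$, consider
\begin{equation}\label{fd}
iu_t+\alpha u_{xx}+i\nu u=nu+f,\qquad n_{tt}-n_{xx}+\nu n_t=(|u|^2)_{xx}.
\end{equation}
Let $\cH^a$ be the space of $(u,n,n_t)\in H^{1+a}\times H^a\times H^{a-1}$ with $n$ and $n_t$ of mean zero. Equivalently, $(u,n_+)\in H^{1+a}\times H^a$ with $n_+$ of mean zero. For this application we take as known the same two background facts as \cite[Section 2.2]{ET}.
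\begin{enumerate}
\item[(D1)] The system \eqref{fd} defines a continuous semigroup on $\cH^0$. The local theory of Theorem~\ref{thm:lwp} holds for it at $(s_0,s_1)=(1,0)$, with $\delta$ and the bounds depending only on $R,\alpha,\nu,\|f\|_{H^1}$. This comes from the estimates of \cite{Ta}.
\item[(D2)] There is a ball in $\cH^0$, with radius depending only on $\alpha,\nu,\|f\|_{H^1}$, which absorbs every bounded set. This is the periodic version of the energy estimate of \cite{Fl}.
\end{enumerate}
A global attractor is a compact invariant set which attracts every bounded set.

\begin{theorem}[{\cite[Theorem 2.8]{ET}}]\label{thm:attr}
For every $\alpha>0$, the system \eqref{fd} has a global attractor in $\cH^0$. For each $a\in(0,1)$ the attractor is compact in $\cH^a$, and it is bounded there in terms of $a,\alpha,\nu,\|f\|_{H^1}$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main1} and Theorem~\ref{thm:main2}}\label{sec:main}

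We may assume $a_0,a_1\geq0$. If $s_0=0$, then $a_0=a_1=0$ and there is nothing to prove. So let $s_0>0$, and put $r=\max(0,-s_1)\in[0,\frac12]$. The hypotheses of either theorem imply
\begin{equation}\label{hyp}
\begin{gathered}
0\leq s_1+r\leq s_0\leq s_1+1,\qquad s_0+a_0<s_1+2,\\
a_0\leq\min(1-2r,\,2s_0),\qquad a_1\leq\min(1,\,2s_0-s_1-r).
\end{gathered}
\end{equation}
The estimates below use these inequalities without further comment. They show in particular that
\begin{equation}\label{kappa}
\kappa:=\max(s_0+a_0+r,\ 1+s_1+a_1-s_0)\quad\text{satisfies}\quad \kappa\leq s_0+1-r,\quad\kappa<s_1+2.
\end{equation}

We reserve $k,l$ for Schr\"odinger frequencies and $j=k-l\neq0$ for the wave frequency. In terms of the profiles, \eqref{zak1} is
\begin{equation}\label{prof}
i\partial_tv=\tfrac12\sum_\pm S^\pm(m^\pm,v),\qquad i\partial_tm^\pm=\pm W^\pm(v,v),
\end{equation}
where, with $\Omega=\alpha(k^2-l^2)\mp|j|$,
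$$
S^\pm(m,v)_k=\sum_{l\neq k}e^{it\Omega}m_jv_l,\qquad W^\pm(v,w)_j=|j|\sum_{k-l=j}e^{-it\Omega}v_k\overline{w_l}.
$$
All estimates hold for either sign, so we usually omit it. We write $S=S_*+S_0$ and $W=W_*+W_0$, where a star restricts a sum to $\Omega\neq0$ and a zero restricts it to $\Omega=0$.

Let $N=\max(\jb k,\jb l)$ and $\mu=\min(\jb k,\jb l)$, and note that $N\leq\jb j+\jb{k+l}$. Since $|\Omega|=|j|\,|\alpha(k+l)\mp\operatorname{sgn}j|$, the phase can vanish only when $|k+l|=\frac1\alpha$, and
\begin{equation}\label{res}
|\Omega|\sim\jb j\jb{k+l}\gtrsim N\qquad\text{whenever }\Omega\neq0.
\end{equation}
Call the pair $(k,l)$ \emph{balanced} if $N\leq(2+\frac2\alpha)\mu$, and \emph{unbalanced} otherwise. In the second case $|k\pm l|\geq N/2>\frac1\alpha$. Hence
\begin{align*}
&\jb k\sim\jb l\sim N,\quad \jb j^{-s_1}\les N^r&&\text{for balanced pairs},\\
&\jb j\sim N,\quad |\Omega|\sim N^2&&\text{for unbalanced pairs}.
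\end{align*}

We begin with the terms that can be estimated at a fixed time.

\begin{lemma}\label{lem:fixed}
a) With $\sum^*$ denoting a sum over $\Omega\neq0$,
\begin{align*}
\Big\|{\sum_l}^*\frac{|m_jv_l|}{|\Omega|}\Big\|_{H^{s_0+a_0}}&\les\|m\|_{H^{s_1}}\|v\|_{H^{s_0}},\\
\Big\||j|{\sum_{k-l=j}}^{\!\!*}\,\frac{|v_kw_l|}{|\Omega|}\Big\|_{H^{s_1+a_1}}&\les\|v\|_{H^{s_0}}\|w\|_{H^{s_0}}.
\end{align*}
b) If $\frac1\alpha\notin\N$, then $S_0=W_0=0$. If $\frac1\alpha\in\N$, then for all $s,s'$,
$$
\|S_0(m,v)\|_{H^{s+s'}}\les\|m\|_{H^s}\|v\|_{H^{s'}},\qquad\|W_0(v,w)\|_{H^{s+s'-1}}\les\|v\|_{H^s}\|w\|_{H^{s'}}.
$$
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, part a) follows if
$$
P=\frac{\jb k^{s_0+a_0}}{|\Omega|\jb j^{s_1}\jb l^{s_0}}\qquad\text{and}\qquad Q=\frac{\jb j^{1+s_1+a_1}}{|\Omega|\jb k^{s_0}\jb l^{s_0}}
$$
are uniformly square summable in $l$, for fixed $k$ and for fixed $j$ respectively. For balanced pairs, \eqref{res} gives
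$$
P\les\frac{N}{|\Omega|}\les\frac1{\jb j}+\frac1{\jb{k+l}},\qquad Q\les\frac{\jb j}{|\Omega|}\les\frac1{\jb{k+l}}.
$$
For unbalanced pairs,
$$
P\les N^{s_0+a_0-s_1-2}\jb l^{-s_0}\leq\jb l^{-1},\qquad Q\les N^{s_1+a_1-s_0-1}\mu^{-s_0}\leq\mu^{-1},
$$
because in each product the first exponent is nonpositive and the two exponents add up to at most $-1$.

In part b) we have $|k+l|=\frac1\alpha$. Thus $\jb j\sim\jb k\sim\jb l$, and any one of $j,k,l$ leaves at most two choices for the pair.
\end{proof}

The main estimates involve the weights
$$
p(k,\sigma)=\frac{\jb k^\kappa}{\jb k+|\sigma|}+\frac{\jb k^{s_1+r}}{(\jb k^2+|\sigma|)^{r/2}},\qquad
q(j,\sigma)=\frac{\jb j^{a_0}}{\jb j+|\sigma|}+\jb j^{s_0-1}.
$$
A bound for $\|\partial_tv\|_{(p)}$ says, through the first term of $p$, that the part of $u$ with modulation $|\sigma|\gtrsim\jb k$ lies in $L^2_tH^\kappa_x$. The first term of $q$ has the same meaning for $n$, and the second terms serve the unbalanced pairs. Note that
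\begin{equation}\label{pq}
p\leq\jb k^{\kappa-1}+\jb k^{s_1}\les\jb k^{s_0-r},\qquad \jb j\,q\leq\jb j^{a_0}+\jb j^{s_0}\les\jb j^{s_1+1}.
\end{equation}

\begin{prop}\label{prop:A}
There is $b\in(\frac38,\frac12)$ such that
$$
\|S(m,v)\|_{(p)}\les\|m\|_{s_1,b}\|v\|_{s_0,b},\qquad\|W(v,w)\|_{(q)}\les\|v\|_{s_0,b}\|w\|_{s_0,b},
$$
and the series defining $S$ and $W$ converge in these norms.
\end{prop}

Fix this $b$, and fix a real $\eta\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$.

\begin{prop}\label{prop:B}
We have
\begin{align*}
\Big\|\int_\R\eta\,S_*(m,v)\,dt\Big\|_{H^{s_0+a_0}}&\les\|m\|_{s_1,b}\big(\|v\|_{s_0,b}+\|\partial_tv\|_{(p)}\big)+\|\partial_tm\|_{(q)}\|v\|_{s_0,b},\\
\Big\|\int_\R\eta\,W_*(v,w)\,dt\Big\|_{H^{s_1+a_1}}&\les\|v\|_{s_0,b}\big(\|w\|_{s_0,b}+\|\partial_tw\|_{(p)}\big)+\|\partial_tv\|_{(p)}\|w\|_{s_0,b}.
\end{align*}
\end{prop}

These propositions are proved in the next two sections. Together they give the local smoothing estimate.

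\begin{prop}\label{prop:loc}
Let $\delta\leq1\leq R$. Suppose $(v,m^\pm)$ solves \eqref{prof} on $[0,\delta]$, is continuous and $O(R)$ in $H^{s_0}\times H^{s_1}\times H^{s_1}$, and has an extension with $\|v\|_{s_0,\frac12}+\|m^\pm\|_{s_1,\frac12}\les R$. Then
$$
T\mapsto\int_0^TS_*^\pm(m^\pm,v)\,dt\in H^{s_0+a_0},\qquad T\mapsto\int_0^TW^\pm_*(v,v)\,dt\in H^{s_1+a_1}
$$
are continuous on $[0,\delta]$ and have norm $O(R^3)$. The same is true if source terms of size $O(R)$ in $L^\infty_tH^{s_0}$ and $L^\infty_tH^{s_1}$ are added to the two equations in \eqref{prof}.
\end{prop}

\begin{proof}
Let $\chi=\mathbf 1_{[0,T]}$. Let $\tilde v$ equal $v$ on $[0,T]$, $v(0)$ for $t<0$, and $v(T)$ for $t>T$. Define $\tilde m^\pm$ in the same way, and set $V=\eta\tilde v$, $M^\pm=\eta\tilde m^\pm$. Since $b<\frac12$,
$$
\|\chi v\|_{s_0,b}+\|V\|_{s_0,b}+\|\chi m^\pm\|_{s_1,b}+\|M^\pm\|_{s_1,b}\les R.
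$$
By Proposition~\ref{prop:A}, the series for each Fourier coefficient in \eqref{prof}, cut off to $[0,\delta]$, converges in $H^{-1/4}(\R)$. It may therefore be integrated term by term over any interval, and we obtain on all of $\R$
$$
i\partial_tV=i\eta'\tilde v+\tfrac12\sum_\pm S^\pm(\chi m^\pm,\chi v),\qquad i\partial_tM^\pm=i\eta'\tilde m^\pm\pm W^\pm(\chi v,\chi v).
$$
Use \eqref{pq} for the linear terms, and for the source terms if they are present. Use Proposition~\ref{prop:A} for the quadratic terms. This gives
$$
\|\partial_tV\|_{(p)}+\|\partial_tM^\pm\|_{(q)}\les R^2.
$$

Since $\tilde v$ and $\tilde m$ are constant on either side of $[0,T]$,
\begin{equation}\label{id}
\int_0^TS_*(m,v)_k\,dt=\int_\R\eta\,S_*(M,V)_k\,dt-{\sum_l}^*\big[c_0\,m_j(0)v_l(0)+c_1\,m_j(T)v_l(T)\big],
\end{equation}
where
$$
c_0=\int_{-\infty}^0e^{it\Omega}\eta^3\,dt=O(|\Omega|^{-1}),\qquad c_1=\int_T^\infty e^{it\Omega}\eta^3\,dt=O(|\Omega|^{-1}).
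$$
In $H^{s_0+a_0}$, the integral on the right of \eqref{id} is $O(R^3)$ by Proposition~\ref{prop:B}, and the sum is $O(R^2)$ by Lemma~\ref{lem:fixed}a).

For continuity, note that $\chi v,V,\chi m,M$ depend continuously on $T$ in the norms used above. By Proposition~\ref{prop:A}, so do $\partial_tV$ and $\partial_tM$. Proposition~\ref{prop:B} then shows that the integral in \eqref{id} is continuous in $T$. The sum is continuous by Lemma~\ref{lem:fixed}a) and dominated convergence. The proof for $W_*$ is identical, with $\overline{c_0},\overline{c_1}$ in place of $c_0,c_1$.
\end{proof}

We can now prove the theorems. By the symmetry $(u,n_\pm)(t)\mapsto(\overline u,\overline{n_\pm})(-t)$, it is enough to consider $t>0$. Let $R=R(t)$, and cut $[0,t]$ into $O(\jb tR^{12+\eps})$ intervals of length at most the $\delta$ of Theorem~\ref{thm:lwp}. After a time translation, Proposition~\ref{prop:loc} applies on each of them. The resonant terms vanish in Theorem~\ref{thm:main1}. In Theorem~\ref{thm:main2} we have $a_0\leq s_1$ and $s_1+a_1\leq2s_0-1$, so by Lemma~\ref{lem:fixed}b) they are continuous and $O(R^2)$ in $H^{s_0+a_0}$ and $H^{s_1+a_1}$.

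Thus on each interval the increments of $v$ and $m^\pm$ are continuous and $O(R^3)$ in these spaces. Adding them up,
$$
\|v(t)-v(0)\|_{H^{s_0+a_0}}+\|m^\pm(t)-m^\pm(0)\|_{H^{s_1+a_1}}\les\jb tR^{15+\eps}.
$$
Both theorems follow, since the linear groups are unitary and strongly continuous. \qed

\section{Proof of Proposition~\ref{prop:A}}

Let $\Gamma$ be the set of $(k,l,\sigma_1,\sigma_2,\sigma_3)$ with $k\neq l$ and $\sigma_1-\sigma_2-\sigma_3=\Omega$. We equip it with counting measure in $k,l$ and Lebesgue measure in any two of the $\sigma_i$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:tri}
Let $\frac38<b<\frac12$ and $i\in\{1,2,3\}$. For $f_1,f_2,f_3\geq0$ on $\Z\times\R$,
$$
\int_\Gamma K\,f_1(k,\sigma_1)f_2(l,\sigma_2)f_3(j,\sigma_3)\les\|f_i\|_{\ell^2L^2}\prod_{i'\neq i}\|\jb\sigma^bf_{i'}\|_{\ell^2L^2}
$$
in each of the following cases.

a) $K=1$.

b) $K=K_0(k,l)\mathbf 1_{\{|\sigma_i|\leq|\Omega|/2\}}$ with $\sum K_0^2\jb\Omega^{1-4b}\les1$, where the sum runs over the pairs $(k,l)$ with any given value of the frequency in $f_i$.
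\end{lemma}

Take Fourier transforms in time, put absolute values inside, and use duality. The two bounds of Proposition~\ref{prop:A} reduce to the inequality of Lemma~\ref{lem:tri} for $i=1$ and $i=3$ respectively, with the kernels
$$
K_1=\frac{p(k,\sigma_1)}{\jb j^{s_1}\jb l^{s_0}},\qquad K_3=\frac{\jb j\,q(j,\sigma_3)}{\jb k^{s_0}\jb l^{s_0}}.
$$
Convergence of the series then follows by dominated convergence.

\emph{Balanced pairs.} By \eqref{pq},
$$
K_1\les N^{s_0-r}N^rN^{-s_0}=1,\qquad K_3\les(N^{a_0}+N^{s_0})N^{-2s_0}\les1,
$$
so part a) of the lemma applies.

\emph{Unbalanced pairs.} Where $|\sigma_i|>|\Omega|/2\sim N^2$, the definitions of $p$ and $q$ give
$$
p\les N^{\kappa-2}+N^{s_1}\les N^{s_1},\qquad\jb j\,q\les N^{a_0-1}+N^{s_0}\les N^{s_0}.
$$
Hence $K_1,K_3\les1$, and part a) applies again.

Where $|\sigma_i|\leq|\Omega|/2$, we use part b). Let $\lambda=\max(\kappa-1-s_1,\frac12)$. Since $\lambda+s_1\geq0$ and $a_0-s_0\leq\frac{a_0}2\leq\lambda$, the bounds \eqref{pq} give $p\les N^{\lambda+s_1}$ and $\jb j\,q\les N^{\lambda+s_0}$. Therefore
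$$
K_1\les N^\lambda\jb l^{-s_0},\qquad K_3\les N^\lambda\mu^{-s_0}.
$$
By \eqref{kappa} we have $\lambda<1$ and $\lambda<s_0+\frac12$. So we can choose $b<\frac12$ with
$$
4b-1>\lambda,\qquad\omega:=2(4b-1-\lambda+s_0)>1,
$$
and the first inequality forces $b>\frac38$. As $\jb\Omega\sim N^2$, we get
$$
N^{2\lambda}\jb l^{-2s_0}\jb\Omega^{1-4b}\les\jb l^{-\omega},\qquad N^{2\lambda}\mu^{-2s_0}\jb\Omega^{1-4b}\les\mu^{-\omega}.
$$
The first is summable for fixed $k$ and the second for fixed $j$, uniformly. \qed

\section{Proof of Proposition~\ref{prop:B}}

By duality it suffices to bound, for $\|\phi\|_{\ell^2}=1$, the integrals
$$
\int\jb k^{s_0+a_0}\,|\phi_k\widehat\eta(\sigma_1)|\,|\widehat v_l(\sigma_2)|\,|\widehat m_j(\sigma_3)|,\qquad
\int\jb j^{1+s_1+a_1}\,|\widehat v_k(\sigma_1)|\,|\widehat w_l(\sigma_2)|\,|\phi_j\widehat\eta(\sigma_3)|
$$
over $\Gamma\cap\{\Omega\neq0\}$. At every point of this set, some $i$ satisfies $|\sigma_i|\geq|\Omega|/3\gtrsim N$. On the corresponding part of the integral we apply Lemma~\ref{lem:tri}a) with that $i$.

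If $\sigma_i$ is the argument of $\widehat\eta$, then the rapid decay of $\widehat\eta$ absorbs all the Sobolev weights, which are bounded by powers of $N$. This contributes $\|m\|_{s_1,b}\|v\|_{s_0,b}$ and $\|v\|_{s_0,b}\|w\|_{s_0,b}$ respectively.

In the other cases the lemma gives the remaining terms of the proposition, provided that for $|\sigma|\geq|\Omega|/3>0$,
\begin{align}
\jb k^{s_0+a_0}&\les|\sigma|\,p(l,\sigma)\,\jb j^{s_1},\label{w1}\\
\jb k^{s_0+a_0}&\les|\sigma|\,q(j,\sigma)\,\jb l^{s_0},\label{w2}\\
\jb j^{1+s_1+a_1}&\les|\sigma|\,p(l,\sigma)\,\jb k^{s_0}.\label{w3}
\end{align}
We also need \eqref{w3} with $k$ and $l$ interchanged, which has the same proof.

\emph{Balanced pairs.} By \eqref{res},
$$
|\sigma|\,p(l,\sigma)\gtrsim N^\kappa,\qquad|\sigma|\,q(j,\sigma)\gtrsim\jb j^{a_0}+\frac{|\sigma|}{\jb j}\gtrsim\jb j^{a_0}+\jb{k+l}\gtrsim N^{a_0}.
$$
The right sides of \eqref{w1}--\eqref{w3} are thus at least constant multiples of $N^{\kappa-r}$, $N^{s_0+a_0}$ and $N^{\kappa+s_0}$. This suffices, by the definition of $\kappa$.

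\emph{Unbalanced pairs.} Now $|\sigma|\gtrsim N^2$ and $\jb j\sim N$, so the second terms of $p$ and $q$ give
$$
|\sigma|\,p(l,\sigma)\gtrsim N^{2-r}\jb l^{s_1+r},\qquad|\sigma|\,q(j,\sigma)\gtrsim N^{s_0+1}.
$$
The right sides of \eqref{w1}--\eqref{w3} are at least constant multiples of
$$
N^{2-r+s_1}\geq N^{s_0+1-r},\qquad N^{s_0+1},\qquad N^{2-r}(\jb k\jb l)^{s_1+r}\geq N^{2+s_1}.
$$
This suffices, since $a_0\leq1-r$ and $a_1\leq1$. \qed

\section{Existence of the Global Attractor}

We prove Theorem~\ref{thm:attr}. Fix $a\in(0,1)$. By (D2) it is enough to study orbits $w=(u,n_+)$ which stay in the absorbing ball for all $t\geq0$. Constants below depend only on $a,\alpha,\nu,\|f\|_{H^1}$.

Let $\rho$ be the resonant part of $-inu$, which is zero if $\frac1\alpha\notin\N$. Then \eqref{fd} can be written as
$$
w_t=(L+E)w+\cN+(\rho-if,0),
$$
where
$$
Lw=(i\alpha u_{xx},-idn_+),\qquad Ew=-\nu(u,i\operatorname{Im}n_+),\qquad\cN=(-inu-\rho,-id|u|^2).
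$$
The semigroup $Z(t)=e^{t(L+E)}$ has norm $O(e^{-ct})$ on $\cH^0$ and on $\cH^a$, for some $c>0$. This is clear for the first component. Each mode of the wave solves $y''+\nu y'+j^2y=0$ with $j\neq0$, and for small $\epsilon=\epsilon(\nu)>0$ the quantity $|y'|^2+j^2|y|^2+\epsilon\operatorname{Re}(y'\overline y)$ decays at a rate independent of $j$.

Apply Proposition~\ref{prop:loc} with $(s_0,s_1)=(1,0)$ and $a_0=a_1=a$, using (D1) and treating the damping and the forcing as sources. By Lemma~\ref{lem:fixed}b), the resonant part of $d|u|^2$ is bounded in $H^1$. It follows that $D(t)=\int_{t_0}^te^{(t-t')L}\cN\,dt'$ is bounded in $\cH^a$ whenever $0\leq t_0\leq t\leq t_0+\delta$. The same is then true of
$$
\int_{t_0}^tZ(t-t')\,\cN\,dt'=D(t)+\int_{t_0}^tZ(t-t')ED(t')\,dt'.
$$
We sum over consecutive intervals of length $\delta$, and the decay of $Z$ gives a geometric series. The Duhamel integral of $f$ is explicit and bounded in $H^3$. Hence
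\begin{equation}\label{dec}
w(t)=Z(t)w(0)+\int_0^tZ(t-t')(\rho(t'),0)\,dt'+O_{\cH^a}(1).
\end{equation}

The second component of \eqref{dec} reads $n_+(t)=O_{L^2}(e^{-ct})+O_{H^a}(1)$. By Lemma~\ref{lem:fixed}b), $\rho(t)=O_{H^1}(e^{-ct})+O_{H^{1+a}}(1)$. Substituting this into \eqref{dec}, we find
$$
w(t)=O_{\cH^0}(\jb te^{-ct})+O_{\cH^a}(1).
$$
So a fixed closed ball of $\cH^a$, which is compact in $\cH^0$, attracts every bounded set. A continuous semigroup with a compact set attracting all bounded sets has a global attractor, and the attractor lies in that set, \cite[Chapter I]{Te}. Finally, the attractor is closed and is bounded in $\cH^{a'}$ for $a<a'<1$, so it is compact in $\cH^a$. \qed

\section{Appendix}

We prove Lemma~\ref{lem:tri}, using two elementary bounds. The first is
\begin{equation}\label{conv}
\int_\R\jb\tau^{-2b}\jb{y-\tau}^{-2b}\,d\tau\les\jb y^{1-4b},\qquad\tfrac14<b<\tfrac12.
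\end{equation}
It follows by scaling when $|y|\geq1$, and it is clear when $|y|<1$. The second is that, uniformly in $c_1,c_2\in\R$,
\begin{equation}\label{quad}
\sum_{l\in\Z}\jb{\alpha l^2+c_1l+c_2}^{1-4b}\les1,\qquad b>\tfrac38.
\end{equation}
Indeed, if $x_1,x_2$ are the real parts of the roots, then the polynomial has modulus at least $\alpha\min(|l-x_1|,|l-x_2|)^2$, and $2(4b-1)>1$.

Fix the two arguments of $f_i$ and apply Cauchy--Schwarz in the remaining variables, using \eqref{conv}. Then apply Cauchy--Schwarz in the arguments of $f_i$. This proves the inequality of the lemma with a constant whose square is at most a multiple of
$$
\sup\sum K^2\,\jb{\sigma_i\mp\Omega}^{1-4b}.
$$
Here the supremum is over the arguments of $f_i$, the sum is over the one free frequency, and the sign is minus for $i=1$ and plus otherwise.

In case b) we have $\jb{\sigma_i\mp\Omega}\sim\jb\Omega$, and we are done. In case a) with $i=1$ or $2$, the phase $\Omega$ is, on each side of $j=0$, a quadratic polynomial in the free frequency with leading coefficient $\pm\alpha$. So \eqref{quad} applies.

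For case a) with $i=3$, let
$$
u_h(x,t)=\sum_k\int f_h(k,\sigma)e^{ikx+i(\sigma-\alpha k^2)t}\,d\sigma,\qquad h=1,2.
$$
By Plancherel, the integral over $\Gamma$ is at most a multiple of $\|f_3\|_{\ell^2L^2}\|u_1\overline{u_2}\|_{L^2}$, and $\|u_1\overline{u_2}\|_{L^2}=\|u_1u_2\|_{L^2}$. The same Cauchy--Schwarz argument gives
$$
\|u_1u_2\|_{L^2}^2\les\sup_{\xi,\tau}\sum_l\jb{\tau+\alpha l^2+\alpha(\xi-l)^2}^{1-4b}\ \|\jb\sigma^bf_1\|_{\ell^2L^2}^2\|\jb\sigma^bf_2\|_{\ell^2L^2}^2.
$$
The supremum is finite by \eqref{quad}, with $2\alpha$ in place of $\alpha$. \qed

\end{document}
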